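\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\An}{\mathsf{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\Len}{Len}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}

\title{Distances in ellipses percolation:\\ an integral test and the scale-invariant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

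\begin{document}
\maketitle

\begin{abstract}
In ellipses percolation the plane is partly covered by a Poisson process of ellipses with fixed width, uniform direction and length of law $\rho$. We show that, throughout the percolating phase, the distance within the infinite cluster is asymptotic to the Euclidean distance if and only if $\int\rho[R,\infty)^{2/3}R^{1/3}\dd R=\infty$. We then study the scale-invariant tail $\alpha=2$, where the highway property fails. The shortest path between points at distance $N$ exceeds $N$ by $(\kappa/\lambda+o(1))N(\log N)^{-3/2}$, where $\lambda$ is the intensity of long ellipses and $\kappa$ is a universal constant. A fraction $s^{5/2}$ of this path is made of segments shorter than $N^s$. The chemical distance changes from polynomial to logarithmic growth at the critical intensity of the Poisson stick soup.
\end{abstract}

\section{Introduction}

The \emph{ellipses model} of Teixeira and Ungaretti~\cite{TU17} is built from a Poisson process of triples $(z,R,V)\in\RR^2\times[1,\infty)\times(-\pi/2,\pi/2]$ with intensity $u\dd z\,\rho(\mathrm dR)\dd V/\pi$. Here $u>0$, and $\rho$ is a probability measure with finite mean. Each triple gives a closed ellipse with center $z$, semi-axes $R$ and $1$, and major axis in direction $V$. Let $\cE$ be the union of the ellipses. We say that $\cE$ \emph{percolates} if it almost surely has an unbounded component, and we write $x\leftrightarrow y$ if $x$ and $y$ lie in the same component.

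The \emph{internal distance} $\cD(x,y)$ is the least length of a path from $x$ to $y$ in $\cE$. The \emph{chemical distance} $D(x,y)$ is the least number of ellipses whose union contains such a path. By convexity, both are attained by \emph{chains}: polygonal paths whose segments, called \emph{chords}, lie in distinct ellipses.

Hil\'ario and Ungaretti~\cite{HU} studied these distances when $\rho[R,\infty)=cR^{-\alpha}$ with $\alpha\in(1,2)$. In that range a large box is very likely to be crossed by a single ellipse. From this \emph{highway property} they deduced that $\cD(x,y)\sim|x-y|$ and that $D(x,y)$ has order $\log\log|x-y|$. We ask what happens without highways.

In the three theorems below we assume that $\cE$ percolates, and we write $N=|x-y|$. Limits are taken as $N\to\infty$ under $\PP(\,\cdot\mid x\leftrightarrow y)$.

\begin{teo}[Integral test]\label{teo:test}
There is a constant $\mu=\mu(u,\rho)\in[1,\infty)$ such that $\cD(x,y)/N\to\mu$ in probability. Moreover, $\mu=1$ if and only if
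\begin{equation}\label{eq:test}
\int_1^\infty\rho[R,\infty)^{2/3}R^{1/3}\dd R=\infty .
\end{equation}
\end{teo}

For power tails, \eqref{eq:test} means $\alpha\le2$. For tails of order $R^{-2}(\log R)^{-\beta}$ it means $\beta\le3/2$. So the internal distance can be asymptotically Euclidean even when $\rho$ has a finite second moment.

Our main result concerns the borderline exponent $\alpha=2$. Assume that for some $\lambda>0$ and $R_0\ge1$,
\begin{equation}\label{eq:crit}
u\,\rho[R,\infty)=\lambda R^{-2}\qquad\text{for all }R\ge R_0 .
\end{equation}
The constant in the result comes from a last passage problem. Take a Poisson process of points $(t,y)\in\RR^2$ with weights $w>0$ and intensity $w^{-3}\dd t\dd y\dd w$. For an absolutely continuous $f$ on $[0,1]$ with $f(0)=f(1)=0$, let $\En(f)=\frac12\int (f')^2$. Let $W_M(f)$ be the total weight of the points on the graph of $f$ that have $w\in[1/M,1]$. Define
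\begin{equation}\label{eq:gamma}
\begin{gathered}
g(M)=\EE\sup_f\bigl(W_M(f)-\En(f)\bigr),\qquad
\gamma=\limsup_{M\to\infty}\frac{g(M)}{\log M},\\
\kappa=\frac{15\pi}{128\sqrt2}\Bigl(\frac{3}{2\gamma}\Bigr)^{3/2}.
\end{gathered}
\end{equation}
We will see that $0<\gamma<\infty$.

\begin{teo}[Euclidean distance at $\alpha=2$]\label{teo:euc}
Assume \eqref{eq:crit}. Then
\[
\frac{(\log N)^{3/2}}{N}\bigl(\cD(x,y)-N\bigr)\longrightarrow\frac{\kappa}{\lambda}\qquad\text{in probability.}
\]
Furthermore, for $s\in[0,1]$, the proportion of the length of a shortest chain from $x$ to $y$ that is made of chords of length at most $N^s$ tends to $s^{5/2}$ in probability.
\end{teo}

The limit does not depend on the law of the short ellipses, however close the model is to its percolation threshold.

The \emph{stick soup} of intensity $\lambda$ is the Poisson process of segments with center $z$, half-length $R>0$ and direction $V$, with intensity $2\lambda R^{-3}\dd z\dd R\dd V/\pi$. Its law is invariant under dilations. Let $\bar\lambda$ be the infimum of the intensities at which $[0,3]\times[0,1]$ is almost surely crossed lengthwise by a path in a finite union of sticks. Then $0<\bar\lambda<\infty$; see Section~\ref{sec:chem}.

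\begin{teo}[Chemical distance at $\alpha=2$]\label{teo:chem}
Assume \eqref{eq:crit}.
\begin{enumerate}[(i)]
\item If $\lambda<\bar\lambda$, there is $a>0$ such that $\PP(N^a\le D(x,y)\le N^{1-a}\mid x\leftrightarrow y)\to1$.
\item If $\lambda=\bar\lambda$, then $D(x,y)/\log N\to\infty$ in probability.
\item If $\lambda>\bar\lambda$, there are $c,C>0$ such that $\PP(c\log N\le D(x,y)\le C\log N\mid x\leftrightarrow y)\to1$.
\end{enumerate}
\end{teo}

All three cases occur. Indeed, each ellipse contains a unit disc, so for large $u$ the model percolates whatever $\rho$ is, and $\rho$ can be chosen to give any $\lambda$. We do not determine the exponent in (i) or the order of growth in (ii). Nor do we decide whether (i) occurs for the particular law with $\rho[R,\infty)=R^{-2}$ for all $R\ge1$.

\subsection{Comparing with earlier work}

\textbf{Ellipses and other long obstacles.}
For $\alpha\in(1,2)$, Gracar and Korfhage~\cite{GK} sharpened the result of~\cite{HU} by finding the constant in front of $\log\log N$. For $\alpha\ge2$ they show that $D(x,y)/\log\log N\to\infty$. L\"uchtrath~\cite{Lu} gives linear lower bounds on chemical distances in spatial graphs whose long-range effects are weak, a condition that fails in the scale-invariant case. Upper bounds on the excess length are known for Poisson lines~\cite{AK} and Poisson cylinders~\cite{HLP}. The stick soup is studied in~\cite{NW,TU26}. We know of no earlier result on the internal distance in the ellipses model for $\alpha\ge2$.

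\medskip\noindent
\textbf{Long-range percolation.}
As explained in~\cite{HU}, the exponent $\alpha=2$ corresponds to long-range percolation on $\ZZ^2$ with connection probabilities of order $\beta|x-y|^{-4}$. If nearest-neighbor edges are present, the graph distance in that model is polynomial for every $\beta$~\cite{DS,Ba}. The logarithmic phase in Theorem~\ref{teo:chem} has no analogue there. It arises because long ellipses are connected as soon as they cross.

\medskip\noindent
\textbf{Last passage percolation.}
The problem in \eqref{eq:gamma} is an entropy-controlled last passage problem in the sense of Berger and Torri~\cite{BT}. Ganguly, Ginsburg and Nam~\cite{GGN} discovered, through a multiscale construction, that weights with tail exponent $2$ produce logarithmic corrections in last passage percolation. Baslingker, Spivak and Vir\'ag~\cite{BSV} then found the last passage constant up to universal factors, in terms of the same integral as in \eqref{eq:test}. We use their estimate (Lemma~\ref{lema:bsv}). Our problem differs from theirs in two ways. The reward for using an ellipse is not given in advance, but depends on the metric produced by all smaller ellipses. Also, Theorem~\ref{teo:euc} requires upper and lower bounds with the same constant.

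\subsection{Idea of proofs}

Suppose that the ellipses of size at most $L$ allow travel at cost $1+r$ per unit length. Following a longer axis, of horizontal extent $\ell$ and slope $\theta$, saves about $\ell(r-\theta^2/2)$. Steering towards it costs the Dirichlet energy of the detour. So the longer axes act as weighted points in a last passage problem. Under \eqref{eq:crit}, scaling suggests that
\begin{equation}\label{eq:flow}
\frac{\mathrm dr}{\mathrm d\log L}=-\gamma\,b^{2/3}r^{5/3},\qquad\text{where } b:=\frac{128\sqrt2}{15\pi}\,\lambda .
\end{equation}
Every positive solution satisfies $r\sim\kappa\lambda^{-1}(\log L)^{-3/2}$. For the upper bound we turn \eqref{eq:flow} into an induction on expectations.

The lower bound is not inductive. We show that a path of small excess consists almost entirely of long chords, and we sort these into blocks of scales. For each block we compare the length covered by its chords with the energy that the path spends at those scales. The comparison must keep the constant $\gamma$ and hold at all locations simultaneously; this is Proposition~\ref{prop:block}. Adding these inequalities, with a solution of \eqref{eq:flow} as multiplier, gives the bound. Perturbing the multiplier gives the profile $s^{5/2}$.

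For the chemical distance we use sprinkling below $\bar\lambda$ and the ergodic theorem for dilations at and above $\bar\lambda$.

\medskip\noindent
\textbf{Remarks on the notation.}
Constants $c,C$ may change from line to line. We write $o$ for the origin and $n=\log N$. The abbreviation w.h.p.\ means with probability tending to one as $N\to\infty$. Let $\Lambda(l)=[-l,l]^2$, and let $\An(l)$ be the closed annulus between $\partial\Lambda(l/2)$ and $\partial\Lambda(3l/2)$. It is the union of four $3l\times l$ rectangles. The union of the ellipses with $R\le L$ is $\cE_L$, and $\cD_L,D_L$ are the corresponding distances. By invariance we may always take $x=o$ and $y=Ne_1$.

\section{Crossings, backbones and weighted points}

\textbf{Crossings.}
In the next two lemmas we assume $u\rho[R,\infty)\le\lambda_1R^{-2}$ for all $R\ge1$, and constants depend only on $\lambda_1$.

\begin{lema}\label{lema:count}
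Let $a\ge1$.
\begin{enumerate}[(a)]
\item The mean number of ellipses with $R\ge L$ that meet a given disc of radius $a$ is at most $C(a^2/L^2+a/L)$.
\item The mean number of ellipses that meet two given discs of radius $a$, with centers at distance $l\ge4a$, is at most $Ca^2/l^2$.
\end{enumerate}
\end{lema}

\begin{proof}
In (a), given $R$ and $V$, the center must lie in a set of area at most $C(a^2+aR)$. In (b), we need $R\ge l/4$, the direction must lie in a set of measure at most $Ca/l$, and the center in a set of area at most $CaR$. Now integrate over $R$.
\end{proof}

\begin{lema}\label{lema:cross}
Let $\cG$ be the union of the ellipses, or the union of their major axes. For $l\ge1$, let $q(l)$ be the probability that $\cG$ does not cross $[0,3l]\times[0,l]$ lengthwise.
\begin{enumerate}[(a)]
\item There is $q_0>0$ such that $q(l)<q_0$ implies $q(3^kl)\le2^{-2^k}$ for all $k\ge0$.
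\item There is a universal increasing homeomorphism $\psi$ of $[0,1]$ such that, with probability at least $\psi(q(l))^4$, the annulus $\An(l)$ contains a circuit around $o$ that avoids $\cG$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) This is the usual finite-size argument; compare~\cite{ATT}. A $9l\times l$ rectangle is crossed lengthwise except with probability $7q(l)$. A $9l\times3l$ rectangle contains two such rectangles at distance $l$. By Lemma~\ref{lema:count}(a), the event $F$ that no ellipse meets both has probability at least $c$. Given $F$, the events that they are not crossed are independent, and each has conditional probability at most $7q(l)/c$. These events are decreasing, so conditioning on $F$ can only increase the probability of their intersection. Hence $q(3l)\le Cq(l)^2$ with $C\ge1$, and we take $q_0=1/(2C)$.

(b) Theorem~1 of~\cite{KT} gives a universal $\psi$ with the following property. Consider a positively associated bond percolation on $\ZZ^2$ that is invariant under the lattice symmetries. If it crosses a rectangle of aspect ratio $3$ in the short direction with probability $p$, then it crosses it lengthwise with probability at least $\psi(p)$. Apply this to the edges of $2^{-k}l\,\ZZ^2$ that avoid the closed set $\cG$, and let $k\to\infty$. By planar duality, $\RR^2\setminus\cG$ crosses a $3l\times l$ rectangle lengthwise with probability at least $\psi(q(l))$. The Harris inequality concludes the proof.
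\end{proof}

Let $G(x,l)$ be the event that the four rectangles of $x+\An(l)$, and also $x+[0,9l]\times[-l/2,l/2]$, are crossed lengthwise. It fails with probability at most $11q(l)$. On $G(x,l)\cap G(x,3l)$ there are circuits in $x+\An(l)$ and $x+\An(3l)$, and they are connected to each other.

\medskip\noindent
\textbf{A backbone of bounded ellipses.}
We now return to general $\rho$, and put $\lambda_k=4^ku\rho(2^k,2^{k+1}]$. Note that
\begin{equation}\label{eq:lk}
4^ku\rho(2^k,\infty)=\sum_{i\ge0}4^{-i}\lambda_{k+i}.
\end{equation}

\begin{lema}\label{lema:backbone}
Suppose $\cE$ percolates, and let $L_0$ be large. Then $\cE_{L_0}$ has a unique unbounded component $\cC$. Let $x^*$ be the point of $\cC$ nearest to $x$, with ties broken lexicographically, and set $\cT_L(x,y)=\cD_L(x^*,y^*)$ for $L_0\le L\le\infty$. There is a stationary integrable field $Z(x)\ge|x-x^*|$, determined by the ellipses with $R\le L_0$, with the following properties.
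\begin{enumerate}
\item[\textbf{\textup{P1}}.] If $|x-y|\le1$, or if $x$ and $y$ lie in one ellipse with $R\le L$, then
\[
\cT_L(x,y)\le|x-y|+Z(x)+Z(y),\qquad D_L(x^*,y^*)\le1+Z(x)+Z(y).
\]
\item[\textbf{\textup{P2}}.] The probability $\PP(x\leftrightarrow y)$ is bounded away from $0$. Given $x\leftrightarrow y$, the differences $\cD(x,y)-\cT_\infty(x,y)$ and $D(x,y)-D(x^*,y^*)$ are tight as $N\to\infty$.
\end{enumerate}
\end{lema}

\begin{proof}
If $(\lambda_k)$ is unbounded, then some $\cE_L$ percolates, by scaling and because sticks of a fixed length percolate at high intensity. In that case we apply the next paragraph to $\cE_L$. Otherwise Lemma~\ref{lema:cross} applies to $\cE$ by \eqref{eq:lk}.

If $q(l)\ge q_0$ for all $l$, then Lemma~\ref{lema:cross}(b) shows that $\Lambda(l/2)$ meets an unbounded component with probability at most $1-c$ for all $l$. This contradicts percolation. So $q(l_0)<q_0$ for some $l_0$, and the same holds for $\cE_{L_0}$ when $L_0$ is large.

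Let $l(x)$ be the least $l\in\{3^kl_0:k\ge0\}$ such that $G(x,3^il)$ holds in $\cE_{L_0}$ for all $i\ge0$. By Lemma~\ref{lema:cross}(a), $l(x)$ has all moments. We obtain circuits $O_i(x)\subset x+\An(3^il(x))$ that are all connected to one another. Hence the unbounded components of $\cE_{L_0}$ and of $\cE$ are unique, and $|x-x^*|\le3l(x)/2$. Let $Z(x)$ be $2l(x)$ plus $2L_0$ times the number of ellipses with $R\le L_0$ that meet $x+\Lambda(41l(x))$. It is integrable by the Cauchy--Schwarz inequality.

Any point of $\cC$ in $x+\Lambda(13l(x))$ is joined in $\cC$ to $O_3(x)$ without leaving $x+\Lambda(41l(x))$. So any two such points are within $Z(x)$ of each other for both $\cD_{L_0}$ and $D_{L_0}$. To prove \textbf{P1}, suppose $l(x)\ge l(y)$. If $|x-y|\le3l(x)$, then $x^*$ and $y^*$ are two such points. Otherwise the segment $[x,y]$ meets both $O_0(x)$ and $O_0(y)$, and we travel along it between the circuits.

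For \textbf{P2}, the Harris inequality gives $\PP(x\leftrightarrow y)\ge\PP(o\in\cC)^2>0$. If $x\leftrightarrow y$ and $N>3l(x)$, then $x$ is connected to $O_0(x)$, and hence to $x^*$. The distances from $x$ to $x^*$ are then finite, and their laws do not depend on $x$. The same holds at $y$.
\end{proof}

From now on $L_0$ is fixed, with $L_0\ge R_0$ when \eqref{eq:crit} holds. Call a pair $(r,L)$ \emph{admissible} if $L\ge L_0$, $rL\ge2\EE Z(o)$, and
\[
\EE\,\cT_L(x,y)\le(1+r)|x-y|+rL\qquad\text{for all }x,y .
\]
By \textbf{P1} and the triangle inequality, $(2\EE Z(o),L_0)$ is admissible.

\begin{lema}\label{lema:insert}
Let $(r,L)$ be admissible and $L'\ge L$.
\begin{enumerate}[(a)]
\item Let $\Gamma$ be a random polygonal path from $x$ to $y$, independent of the ellipses with $R\le L$. Suppose that it has $k$ marked segments, each lying in an ellipse with $R\le L'$, alternating with $k+1$ unmarked segments. Then
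\[
\EE\,\cT_{L'}(x,y)\le\EE\bigl[\text{\rm marked length}+(1+r)\cdot\text{\rm unmarked length}+(2k+1)rL\bigr].
\]
\item Suppose $\EE\,\cT_{L'}(x,y)\le(1+r)T-S$ whenever $|x-y|=T$, where $S>0$. Let $r'=r-S/T$. If $r'L'\ge S+rL$, then $(r',L')$ is admissible.
\end{enumerate}
\end{lema}

\begin{proof}
For (a), condition on $\Gamma$. Use \textbf{P1} on the marked segments and admissibility on the others. For (b), cut $[x,y]$ into $\lfloor|x-y|/T\rfloor$ pieces of length $T$ and a remainder. This gives $\EE\,\cT_{L'}(x,y)\le(1+r')|x-y|+S+rL$.
\end{proof}

\medskip\noindent
\textbf{Weighted points.}
For a measure $\nu$ on $(0,\infty)$, let $J(\nu)=\int_0^\infty\nu(w,\infty)^{2/3}w^{1/3}\dd w$. Take a Poisson process of weighted points with intensity $\mathrm dt\dd y\,\nu(\mathrm dw)$. Let $X(\nu,d,T)$ be the supremum, over $f$ on $[0,T]$ with $f(0)=f(T)=0$, of the weight on the graph of $f$ minus $d\int(f')^2$. The following is Theorem~2 of~\cite{BSV}, combined with superadditivity in $T$ and scaling in $d$.

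\begin{lema}[\cite{BSV}]\label{lema:bsv}
There are universal $c,C>0$ such that $\EE X(\nu,d,T)\le Cd^{-1/3}J(\nu)T$. If $\nu$ is supported in $(0,1]$, then $\EE X(\nu,1,1)\ge cJ(\nu)-C$.
\end{lema}

For $\nu(\mathrm dw)=w^{-3}\dd w$ on $[1/M,1]$ with $M\ge2$, the quantity $J(\nu)$ has order $\log M$. Hence $0<\gamma<\infty$, and $\EE\sup_f(2W_M(f)-\En(f))\le C\log M$. Any $f$ with $W_M(f)\ge\En(f)$ has both $W_M(f)$ and $\En(f)$ bounded by this last supremum. Only finitely many points can lie on such graphs, so the supremum in \eqref{eq:gamma} is attained at some $f_M$, and
\begin{equation}\label{eq:weight}
\EE\, W_M(f_M)\le C\log M .
\end{equation}

\medskip\noindent
\textbf{Sticks as weighted points.}
Describe a non-vertical stick by its left endpoint $(t,y)$, its slope $\theta$ and its horizontal extent $\ell$. Let $\Sigma_\eta$ be the Poisson process of sticks with intensity $\eta\,\ell^{-3}\dd t\dd y\dd\theta\dd\ell$. It is invariant under translations, dilations and the shears $(t,y)\mapsto(t,y+ct)$. Dividing heights by $\sqrt r$ turns it into $\Sigma_{\eta r}$.

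Assume \eqref{eq:crit} and put $v=8\lambda/\pi$. Substituting $\theta=\tan V$ and $\ell=2R\cos V$ shows that the major axes with $R\ge R_0$ can be obtained from $\Sigma_v$ by keeping each stick of half-length at least $R_0$ with probability $(1+\theta^2)^{-2}$.

Given $r>0$, assign to each stick of $\Sigma_\eta$ with $\theta^2<2r$ the weight $w=\ell(r-\theta^2/2)$. The triples $(t,y,w)$ then form a Poisson process with intensity
\begin{equation}\label{eq:points}
c_*\eta\,r^{5/2}\,w^{-3}\dd t\dd y\dd w,\qquad c_*:=\int_{-\sqrt2}^{\sqrt2}(1-\tau^2/2)^2\dd\tau=\frac{16\sqrt2}{15}.
\end{equation}
The numbers $\tau=\theta/\sqrt r$ are i.i.d.\ marks with density $(1-\tau^2/2)^2/c_*$. Note that $c_*v=b$.

Finally, consider points with intensity $\beta w^{-3}\dd t\dd y\dd w$ over an interval of length $T$. Measure
\begin{equation}\label{eq:units}
\text{abscissas in units of $T$,\quad weights in units of }\omega=\beta^{2/3}T,\quad\text{heights in units of }\sqrt{\omega T}.
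\end{equation}
Then the intensity becomes that of \eqref{eq:gamma}, and energies are measured in units of $\omega$.

\section{Bounding the Euclidean distance}

\subsection{Paths of small excess}

An \emph{$N$-path} is a polygonal path from $o$ to $Ne_1$ formed by a chain together with an initial and a final segment, each of length at most $\sqrt N$. Its \emph{excess} $\Delta$ is its length minus $N$. If its segments have lengths $\ell_i$ and make angles $\phi_i$ with $e_1$, then
\begin{equation}\label{eq:angles}
\sum\ell_i(1-\cos\phi_i)=\Delta,\qquad\sum\ell_i|\sin\phi_i|\le\sqrt{2\Delta(N+\Delta)} .
\end{equation}
We will also use that for $S\ge k$ there are at most $(CS/k)^k$ vectors in $\ZZ^k$ of $\ell^1$-norm at most $S$.

\begin{lema}[Short chords]\label{lema:short}
For $\delta\in(0,1)$ and $K\ge K(\delta)$ there is $\eps>0$ such that the following holds w.h.p. In every $N$-path with $\Delta\le\eps N$, the chords shorter than $4K$ have total length at most $\delta N+16Kn_K$, where $n_K$ is the number of the other chords.
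\end{lema}

\begin{proof}
Let $p(K)$ be the probability that $\cE$ crosses $[0,K]\times[-2,2]$ from left to right. The segment $\{0\}\times[-2,2]$ avoids $\cE$ with positive probability, so $p(K)\to0$ by ergodicity. Take $\eps=\delta/(300K^2)$.

Cut the chain into arcs of length $8K$ and a remainder. Call an arc \emph{plain} if it is made of pieces of chords shorter than $4K$ and contributes at most $1/(16K)$ to the first sum in \eqref{eq:angles}. At most $16K\Delta$ arcs contribute more, and at most $2n_K$ arcs contain pieces of both kinds of chords. So it suffices to show that w.h.p.\ there are fewer than $\delta N/(16K)$ plain arcs.

If there are that many, choose $k=\lceil\delta N/(32K)\rceil$ pairwise non-adjacent plain arcs. They use disjoint sets of ellipses. Each has vertical variation at most $1$ and advances at least $7K$. It therefore crosses a rectangle $(iK,j)+[0,K]\times[-2,2]$ with $i,j\in\ZZ$. By \eqref{eq:angles}, the increments of the resulting sequence of pairs $(i,j)$ have total $\ell^1$-norm at most $CN/K$. There are at most $(C/\delta)^{2k}$ such sequences. The BK inequality for Poisson processes~\cite{vdB} bounds the probability by $(Cp(K)/\delta^2)^k$. This tends to $0$ when $K$ is large.
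\end{proof}

The next lemma is deterministic. Its proof is a Calder\'on--Zygmund stopping argument.

\begin{lema}[Passing to a graph]\label{lema:graph}
Let $N\ge2$ and $\zeta\in(0,1/10]$. Let $\Gamma$ be a polygonal path from $o$ to $Ne_1$ of length $N+\Delta$, with $\Delta\le\zeta N$. There is a piecewise linear $f$ on $[0,N]$ with $f(0)=f(N)=0$, $|f'|\le1$ and $\En(f)\le(1+\zeta)\Delta$, with the following property. To the segments $\sigma$ of $\Gamma$ one can assign intervals $P(\sigma)$, possibly empty and with disjoint interiors, such that the graph of $f$ over $P(\sigma)$ lies in $\sigma$ and, for every set $\mathcal S$ of segments,
\[
\sum_{\sigma\in\mathcal S}\bigl(|\sigma|-|P(\sigma)|\bigr)\le2\Delta/\zeta+4\,\#\mathcal S .
\]
\end{lema}

\begin{proof}
Parametrize $\Gamma$ by arc length. For $0\le t<N$, let $\tau(t)$ be the first time its abscissa equals $t$, and let $\tau(N)=N+\Delta$. For $I=[t,t']$ put $\Delta(I)=\tau(t')-\tau(t)-|I|$. This is nonnegative and additive.

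Consider the dyadic subintervals of $[0,N]$ of length at least $1$, and call $I$ \emph{bad} if $\Delta(I)>\zeta|I|$. Let $\cJ$ be the partition of $[0,N]$ into the maximal bad intervals and the intervals of the last generation that lie in no bad interval. The bad members of $\cJ$ have total length at most $\Delta/\zeta$. Since $[0,N]$ is not bad, $\Delta(I)\le2\zeta|I|$ for all $I\in\cJ$.

Let $f$ interpolate linearly between the points $\Gamma(\tau(t))$, where $t$ runs over the endpoints of $\cJ$. On $I\in\cJ$ we have $\sqrt{1+(f')^2}-1\le\Delta(I)/|I|\le2\zeta$. Hence $|f'|\le1$ and $(f')^2/2\le(1+\zeta)\Delta(I)/|I|$, which gives the energy bound.

The set $Q(\sigma)$ of those $t$ for which $\Gamma$ is traversing $\sigma$ at time $\tau(t)$ is an interval. The numbers $|\sigma|-|Q(\sigma)|$ are nonnegative and sum to $\Delta$. Let $P(\sigma)$ be the union of the members of $\cJ$ contained in the interior of $Q(\sigma)$. The rest of $Q(\sigma)$ lies in at most two members of $\cJ$, each of which is bad or shorter than $2$. The last claim follows.
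\end{proof}

\subsection{Proof of Theorem~\ref{teo:test}}\label{sec:test}

By \textbf{P1}, Kingman's theorem applies to the pseudometric $\cT_\infty$ along the horizontal axis. So $\cT_\infty(o,Ne_1)/N$ converges in $L^1$ to a constant $\mu\ge1$. By \textbf{P2}, $\cD(x,y)/N\to\mu$ in probability given $x\leftrightarrow y$.

\medskip\noindent
\textbf{The integral diverges.}
Let $r_*$ be the infimum of $r$ over admissible pairs. Since $\mu\le1+r_*$, it suffices to show that $r_*=0$. Suppose $r_*>0$, and put $a_k=\min\{1,\lambda_k\}^{2/3}$. By \eqref{eq:test}, \eqref{eq:lk} and the subadditivity of $t\mapsto t^{2/3}$, we have $\sum a_k=\infty$.

Let $(r,L)$ be admissible with $r\le2r_*$. Take $\ell=2^k\ge BL$ with $a_k>0$, and put $T=16\ell/a_k$. A small $\delta$ and a large $B$ will be chosen depending only on $r_*$. Consider the axes with $R\in(\ell,2\ell]$, $|V|\le\delta$ and center in $[T/4,3T/4]\times[-\delta\sqrt{\ell T},\delta\sqrt{\ell T}]$. Their mean number is at least $\delta^2$, so there is one with probability at least $p=1-e^{-\delta^2}$.

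The path that goes straight from $o$ to such an axis, follows it, and goes straight to $Te_1$ has length at most $T+C\delta^2\ell$. At least $2\ell$ of this length lies on the axis. Choose $\delta$ with $(1+2r_*)C\delta^2\le r_*$, and let $B=12/p$. Using the segment $[o,Te_1]$ when there is no such axis, Lemma~\ref{lema:insert}(a) gives
\[
\EE\,\cT_{2\ell}(o,Te_1)\le(1+r)T-pr_*\ell+3rL\le(1+r)T-pr_*\ell/2 .
\]
By isotropy of the axes the same bound holds for all pairs of points at distance $T$. By Lemma~\ref{lema:insert}(b), the pair $(r-pr_*a_k/32,\,2\ell)$ is admissible. Iterate along an arithmetic progression of $k$'s with difference at least $\log_2(2B)$ on which $\sum a_k=\infty$. This makes $r$ smaller than $r_*$, a contradiction.

\medskip\noindent
\textbf{The integral converges.}
Suppose that $\mu=1$. Then for every $\eps>0$ there is w.h.p.\ an $N$-path with $\Delta\le\eps N$. Take $K$ large and then $\eps$ small, and let $Y$ be the total length of the chords of length at least $4K$. Lemma~\ref{lema:short} with $\delta=1/10$ gives $N-2\sqrt N\le N/10+5Y$, so $Y\ge N/6$. Apply Lemma~\ref{lema:graph} with $\zeta=1/10$. The intervals $P(\sigma)$ of these chords have total length at least $N/6-20\eps N-2N/K\ge N/7$.

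Each nonempty $P(\sigma)$ lies in $[t-R,t+R]$, where $(t,y)$ is the center of an ellipse with $R\ge2K$ that meets the graph of $f$. Convergence of the integral implies $R^2\rho[R,\infty)\to0$. As in Lemma~\ref{lema:count}(a), it follows that w.h.p.\ all these ellipses have $R\le N/4$. By the Vitali covering lemma, we can select disjoint intervals $[t_i-R_i,t_i+R_i]$ among them with $\sum R_i\ge N/42$.

Extend $f$ by zero to $[-N,2N]$. Since $f$ is $1$-Lipschitz, $|y_i-f(t_i)|\le2R_i$. Adding a tent function on each selected interval gives a $3$-Lipschitz function $F$ whose graph passes through all the centers $(t_i,y_i)$. With $d=1/(27\cdot84)$ we get
\[
\sum R_i-d\int_{-N}^{2N}(F')^2\ge N/84 .
\]
Regard the centers of the ellipses with $R\ge2K$ as points of weight $R$, and let $\nu_K$ be the restriction of $u\rho$ to $[2K,\infty)$. We have shown that $X(\nu_K,d,3N)\ge N/84$ w.h.p. But $J(\nu_K)\to0$ as $K\to\infty$ by dominated convergence. For large $K$ this contradicts Lemma~\ref{lema:bsv}. \qed

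\subsection{Building short paths at $\alpha=2$}

For the rest of the paper we assume \eqref{eq:crit}.

\begin{prop}\label{prop:upper}
We have $\EE\,\cT_\infty(o,Ne_1)\le N+(\kappa/\lambda+o(1))Nn^{-3/2}$.
\end{prop}

\begin{proof}
Fix a large $M$ and let $K=\log M$. We claim that there are a universal $C_0$ and a number $r(M)>0$ such that, if $(r,L)$ is admissible and $r\le r(M)$, then
\begin{equation}\label{eq:step}
\bigl(r-(g(M)-C_0)\,b^{2/3}r^{5/3},\;K^3ML\bigr)\quad\text{is admissible.}
\end{equation}

Put $\omega=rKML$ and $T=\omega\,b^{-2/3}r^{-5/3}$. Give the sticks of $\Sigma_v$ their weights as in \eqref{eq:points}, and consider those with weight in $[\omega/M,\omega]$. They have $\ell\ge KL$, so they are independent of the ellipses with $R\le L$. In the units \eqref{eq:units} they form the point process in the definition of $g(M)$, with marks $\tau$ whose law does not depend on $r$ or $L$. We use the same rescaled marked process, and the same uniform variables for the thinning, for all $r$ and $L$.

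Take the points with weight in $[1/M,1]$ on the graph of the maximizer $f_M$. There are at most $MW_M(f_M)$ of them. Discard those with $1-\tau^2/2<1/K$, which happens to each with probability at most $C/K$. Discard also those removed by the thinning. The $k$ remaining sticks are major axes with $R\le\ell\le K^2ML$. In rescaled units, their horizontal extents are at most $K(br)^{2/3}$ and their vertical extents are at most $\sqrt2K(br)^{1/3}$. So as $r\to0$ they shrink to their left endpoints, and the thinning eventually removes none of them.

Let $\Gamma$ go from $o$ to $Te_1$ through these sticks in order, with straight segments between them. A stick has length at most $\ell(1+\theta^2/2)=(1+r)\ell-w$. A connecting segment with increments $(\Delta t,\Delta y)$, $\Delta t>0$, has length at most $\Delta t+\Delta y^2/(2\Delta t)$. So the quantity inside the expectation in Lemma~\ref{lema:insert}(a) is at most $(1+r)T-S_r$, where
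\[
S_r=\sum w-(1+r)\sum\frac{\Delta y^2}{2\Delta t}-(2k+1)\frac{\omega}{KM}.
\]
If some $\Delta t\le0$, or if $S_r<-\omega/(KM)$, we use the segment $[o,Te_1]$ instead and set $S_r=-\omega/(KM)$. The law of $S_r/\omega$ does not depend on $L$. Discarding points does not increase the energy of the linear interpolation. Hence Fatou's lemma and \eqref{eq:weight} give
\[
\liminf_{r\to0}\EE S_r/\omega\ge g(M)-\frac CK\bigl(1+\EE W_M(f_M)\bigr)\ge g(M)-C .
\]
Thus, for small $r$ and in every direction, the hypothesis of Lemma~\ref{lema:insert}(b) holds with $S=(g(M)-C_0)\omega$ and $L'=K^3ML$. The condition $r'L'\ge S+rL$ holds because $r'\ge r/2$ and $S\le CrK^2ML$. This proves \eqref{eq:step}.

Section~\ref{sec:test} provides an admissible pair $(r_0,L_1)$ with $r_0\le r(M)$. Each application of \eqref{eq:step} increases $r^{-2/3}$ by at least $\frac23(g(M)-C_0)b^{2/3}$. Apply it as long as $L\le N/n$, which allows $(1+o(1))n/\log(K^3M)$ steps. We obtain
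\[
\limsup_{N\to\infty}\frac{n^{3/2}}N\bigl(\EE\,\cT_\infty(o,Ne_1)-N\bigr)\le\frac1b\Bigl(\frac23\cdot\frac{g(M)-C_0}{\log(K^3M)}\Bigr)^{-3/2}.
\]
Let $M\to\infty$ along a sequence that realizes $\gamma$. The right side tends to $b^{-1}(2\gamma/3)^{-3/2}=\kappa/\lambda$.
\end{proof}

\subsection{One block of scales}

A \emph{route} in $\Sigma_\eta$ is a piecewise linear function $f$ together with finitely many intervals with disjoint interiors, called \emph{rides}. Over each ride the graph of $f$ must lie in a stick, and distinct rides must use distinct sticks. We write $\Len$ for the total length of the rides.

\begin{prop}\label{prop:block}
Fix $\gamma'>\gamma$. Let $m$ be large, $\eta=m^{-3/2}$ and $m^{1/200}\le H\le m^{1/90}$. With probability at least $1-e^{-m^2}$, every route in $\Sigma_\eta$ on $[0,1]$ with $f(0)=f(1)=0$, all of whose rides have lengths in $[e^{-H},m^{-10}]$, satisfies
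\[
\Len-\En(f)\le\gamma'c_*^{2/3}H/m .
\]
\end{prop}

\begin{proof}
Put $K=m^{1/10}$. We first discard the rides that do not behave like isolated points, and then compare with \eqref{eq:gamma}.

\medskip\noindent
\emph{Step 1: a first moment bound.}
The Gaussian integration used here is similar to the one in~\cite{BSV}. Fix a dyadic number $\ell\le m^{-10}$. An \emph{$\ell$-sequence} of length $k\ge1$ consists of intervals $I_1<\dots<I_k$ of the form $[j\ell,(j+1)\ell]\subset[0,1]$ and of $k$ distinct sticks, the $i$th of which extends over all of $I_i$. Let $d_i$ be the distance from $I_{i-1}$ to $I_i$, with $I_0=\{0\}$. Let $E$ be the least energy of a function that vanishes at $0$ and follows the $i$th stick over $I_i$ for every $i$.

Parametrize the sticks that extend over $I_i$ by their height at its left end and their slope. Their intensity is then $\eta\int_\ell^\infty(\ell'-\ell)\ell'^{-3}\dd\ell'=\eta/(2\ell)$ times Lebesgue measure. For fixed intervals and $a>0$, the Mecke formula shows that the mean of $\sum e^{-aE/\ell}$ over the choices of sticks is
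\[
\prod_{i=1}^k\frac\eta{2\ell}\sqrt{\frac{2\pi}a}\sqrt{\frac{2\pi d_i\ell}a}=\prod_{i=1}^k\frac{\pi\eta}a\sqrt{d_i/\ell}.
\]
Now sum over the intervals, using $\sum_{j\ge1}\sqrt j\,e^{-sj}\le Cs^{-3/2}$. For any $\sigma_1,\dots,\sigma_k>0$ we get
\begin{equation}\label{eq:first}
\EE\sum_{\text{$\ell$-sequences of length $k$}}\exp\Bigl[-\frac1\ell\Bigl(aE+\frac1m\sum_i\sigma_id_i\Bigr)\Bigr]\le\prod_{i=1}^k\frac{C_1}{a\sigma_i^{3/2}} .
\end{equation}
If we only allow sticks of horizontal extent at least $K\ell$, each factor is multiplied by $2/K$.

Suppose that for each $k$ we are given a finite family of vectors $(\sigma_i)$, and that the corresponding bounds sum to at most $6^{-k}$. Multiply by $e^k$, sum over $k$ and apply Markov's inequality. Outside an event of probability $e^{-m^3}$, all the $\ell$-sequences under consideration and all vectors of the family satisfy
\begin{equation}\label{eq:seq}
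k\ell\le aE+\frac1m\sum_i\sigma_id_i+m^{-7}.
\end{equation}

Say that a ride has \emph{class} $\ell$ if its length lies in $[2\ell,4\ell)$. There are at most $2H$ classes. Any set of rides of length at least $2\ell$ yields an $\ell$-sequence with $E\le\En(f)$. We use \eqref{eq:seq} three times for each class.

\medskip\noindent
\emph{Step 2: a rough bound.}
Take $a=1/(16H)$ and $\sigma_i=CH^{2/3}$ with $C$ large. Summing \eqref{eq:seq} over the classes gives $\Len\le\En(f)/2+CH^{5/3}/m$. There is nothing to prove if $\Len\le\En(f)$. So we may assume
\begin{equation}\label{eq:rough}
\En(f)\le\Len\le H^2/m .
\end{equation}

\medskip\noindent
\emph{Step 3: discarding rides.}
Call a ride $P$ \emph{partial} if its stick has horizontal extent greater than $K|P|$. For these rides take $a=\sigma_i=K^{-1/3}$, so that each factor is $2C_1K^{-1/6}\le1/6$. By \eqref{eq:seq} and \eqref{eq:rough}, the partial rides have total length at most $CH^3K^{-1/3}/m=o(H/m)$.

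Call $P$ \emph{crowded} if there is another ride $P'$ with $|P'|\ge|P|$ at distance at most $K^3|P'|$ from $P$. Let $\Omega$ be the union, over all rides $P'$, of the $2K^3|P'|$-neighborhood of $P'$. Then $|\Omega|\le5K^3H^2/m$. Form an $\ell$-sequence from the crowded rides of class $\ell$ together with a witness $P'$ for each of them. Every member of this sequence lies in the same component of $\Omega$ as some other member. So at least half of its $k$ gaps lie in $\Omega$. Take $\sigma_i=m^{1/2}$ for these gaps, $\sigma_i=m^{-1/10}$ for the others, and $a=m^{-1/10}$. Summed over all possible positions of these gaps, the bounds \eqref{eq:first} give at most
\[
2^k(C_1m^{-13/20})^{k/2}(C_1m^{1/4})^{k/2}\le6^{-k}.
\]
So \eqref{eq:seq} applies and gives
\[
k\ell\le m^{-1/10}(\En(f)+1/m)+m^{-1/2}|\Omega|+m^{-7}\le Cm^{-1/10}H^2/m .
\]
Summing over the classes, the crowded rides have total length $o(H/m)$.

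The rides within distance $K^3m^{-10}$ of $\{0,1\}$ also have total length $o(H/m)$. We discard these three kinds of rides.

\medskip\noindent
\emph{Step 4: replacing sticks by points.}
List the remaining rides from left to right, with lengths $p_1,\dots,p_k$ and slopes $\theta_i$. Their sticks have left endpoints $(t_i,y_i)$ and horizontal extents $\ell_i\in[p_i,Kp_i]$. Put $(t_0,y_0)=(0,0)$, $(t_{k+1},y_{k+1})=(1,0)$ and $p_0=p_{k+1}=\theta_0=\theta_{k+1}=0$. For $0\le i\le k$, let $d_i$ now be the length of the gap that follows the $i$th ride (the initial gap if $i=0$). Let $z_i$ be the increment of $f$ over this gap. Then $d_i\ge K^3\max\{p_i,p_{i+1}\}$, and
\begin{equation}\label{eq:split}
\En(f)\ge\sum_i\frac{p_i\theta_i^2}2+\sum_i\frac{z_i^2}{2d_i}.
\end{equation}

Let $F$ interpolate linearly between the points $(t_i,y_i)$. We have $t_{i+1}-t_i\ge(1-K^{-2})d_i$. Also $|y_{i+1}-y_i|\le|z_i|+z_i'$, where $z_i'=K(p_i|\theta_i|+p_{i+1}|\theta_{i+1}|)$. Since $\sum z_i'^2/(2d_i)\le4\En(f)/K$, the Cauchy--Schwarz inequality and \eqref{eq:rough} give
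\begin{equation}\label{eq:F}
\En(F)\le\sum_i\frac{z_i^2}{2d_i}+\frac{C\En(f)}{\sqrt K}=\sum_i\frac{z_i^2}{2d_i}+o(H/m).
\end{equation}

Let $w_i=\ell_i(1-\theta_i^2/2)$, so that $w_i\le m^{-9}$. If $w_i<e^{-H}/K$, then $p_i(1-\theta_i^2/2)\le p_i/K$. Otherwise $p_i(1-\theta_i^2/2)\le\min\{p_i,w_i\}$. Combining this with Step~3, \eqref{eq:split} and \eqref{eq:F}, we find
\[
\Len-\En(f)\le Y+o(H/m),\qquad Y:=\sup_F\bigl(\min\{1,W(F)\}-\En(F)\bigr).
\]
Here the supremum is over all $F$ vanishing at $0$ and $1$. The quantity $W(F)$ is the weight on the graph of $F$ for the points \eqref{eq:points} with $r=1$, restricted to weights in $[e^{-H}/K,m^{-9}]$.

\medskip\noindent
\emph{Step 5: concentration.}
The weight unit in \eqref{eq:units} is $\omega=c_*^{2/3}/m$, and $[e^{-H}/K,m^{-9}]\subset[\omega e^{-H},\omega]$. Therefore
\[
\EE Y\le\omega\,g(e^H)\le(\gamma+o(1))\,c_*^{2/3}H/m .
\]
We use~\cite[Theorem~6.7]{BLM}. It concerns a function $Y$ of independent variables, with $Y_i$ its infimum over the $i$th variable. It states that $\sum(Y-Y_i)^2\le V$ almost surely implies $\PP(Y>\EE Y+t)\le e^{-t^2/(2V)}$.

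Only the points in $[0,1]\times[-1,1]$ affect our $Y$. Cut this rectangle into thin vertical strips, and ignore the strips that contain more than one point. This can only decrease $Y$, and it leaves $Y$ unchanged once the strips are thin enough. Because of the truncation at $1$, the supremum is attained using a set of points of total weight at most $2$. Changing one strip lowers $Y$ by at most the weight of the point of this set that it contains, if any. So we may take $V=2m^{-9}$. Letting the width of the strips tend to zero gives $\PP(Y>\EE Y+1/m)\le e^{-m^7/4}$.

The exceptional events have total probability at most $6He^{-m^3}+e^{-m^7/4}\le e^{-m^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:euc}}

Fix $C_2>\kappa/\lambda$, and call an $N$-path \emph{efficient} if $\Delta\le C_2Nn^{-3/2}$. Let $h=\lceil n^{1/100}\rceil$, and call a chord \emph{regular} if its length lies in $[8^h,8^{-h}N]$.

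\begin{lema}\label{lema:regular}
There is a sequence $\delta_N\to0$ such that, w.h.p., the chords that are not regular have total length at most $\delta_NN$ in every efficient $N$-path.
\end{lema}

\begin{proof}
Call a chord \emph{flat} if it makes an angle at most $n^{-1/2}$ with $e_1$. By \eqref{eq:angles}, the other chords have total length $O(Nn^{-1/2})$, and the vertical variation of the path is at most $Nn^{-1/2}$. Put $\eps_\ell=\max\{\ell^{-1/2},n^{-1/4}\}$, and let $K_0$ be a large constant. We claim that w.h.p., for all dyadic $\ell\in[K_0,N]$, every efficient $N$-path has at most $\eps_\ell N/\ell$ flat chords of length at least $4\ell$.

Suppose there are $k=\lceil\eps_\ell N/\ell\rceil$ such chords. Tile the plane by cells of width $\ell$ and height $d=\eps_\ell^2\ell\ge1$, and list the cells in which these chords start. The increments of their indices have total $\ell^1$-norm at most $CN/\ell$. So there are at most $(C/\eps_\ell^2)^k$ possible lists. A flat chord of length at least $4\ell$ that starts in a given cell meets two given discs of radius $4d$ whose centers are $\ell$ apart. By Lemma~\ref{lema:count}(b), the mean number of ellipses that do so is at most $C\eps_\ell^4$. The chords lie in distinct ellipses, so the Mecke formula bounds the probability by $(C\eps_\ell^2)^k$.

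For $\ell\le\sqrt N$ this is at most $2^{-N^{1/4}}$. For larger $\ell$ it is at most $(Cn^{-1/2})^k$, and $k\le2$ for only $O(\log n)$ of these values of $\ell$. The sum over $\ell$ therefore tends to $0$, which proves the claim.

Now fix $\delta>0$ and a large dyadic $K$. By the claim, $Kn_K\le(K^{-1/2}+o(1))N$. Lemma~\ref{lema:short} then bounds the total length of the chords shorter than $4K$ by $(\delta+16K^{-1/2}+o(1))N$. The remaining irregular flat chords fall into $O(h)$ ranges $[4\ell,8\ell)$ with $\ell\ge K$. By the claim, their total length is at most $C(K^{-1/2}+hn^{-1/4})N$. Since $\delta$ and $K$ are arbitrary, the lemma follows.
\end{proof}

Take an efficient $N$-path on this event. Project each regular chord orthogonally onto the major axis of its ellipse, which moves its endpoints by at most $1$. Join the projections by straight segments to get a path from $o$ to $Ne_1$. Its excess is at most $\Delta+C8^{-h}N=\Delta+o(Nn^{-3/2})$.

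Apply Lemma~\ref{lema:graph} to this path with $\zeta=n^{-1/2}$. Take as rides the intervals $P(\sigma)$ of the projected chords, omitting those shorter than half of the original chord. The omitted chords have total length $o(N)$. We obtain a route $f$ in $\Sigma_v$ on $[0,N]$ with
\begin{equation}\label{eq:route}
|f'|\le1,\qquad\En(f)\le\Delta+o(Nn^{-3/2}),\qquad\Len=(1-o(1))N .
\end{equation}
Let $\xi$ be the measure on $[0,1]$ that has, for each ride $P$, an atom of mass $|P|/N$ at $\log|P|/n$. Its total mass is $1-o(1)$. Put $A=\gamma b^{2/3}$, so that $\kappa/\lambda=(2A/3)^{-3/2}$.

\begin{prop}\label{prop:var}
Let $\varphi$ be a positive continuous function on $[0,1]$, and let $\delta>0$. W.h.p., every efficient $N$-path satisfies
\begin{equation}\label{eq:var}
\int\Bigl(\varphi(t)-A\int_t^1\varphi(s)^{5/3}\dd s\Bigr)\xi(\mathrm dt)\le\frac{n^{3/2}\Delta}N+\delta .
\end{equation}
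\end{prop}

\begin{proof}
Fix $\gamma'>\gamma$ and let $H=h\log2$. Let $I\subset[0,N]$ be a dyadic subinterval with $|I|\ge1$, and put $r_I=n^{-3/2}\varphi(\log|I|/n)$. Then $m=(vr_I)^{-2/3}$ has order $n$. Fix $y_0,y_1\in N^{-2}\ZZ\cap[-N,N]$. Apply a translation, a shear and a dilation, divide heights by $\sqrt{r_I}$, and use Proposition~\ref{prop:block}. With probability at least $1-e^{-cn^2}$, every route $F$ in $\Sigma_v$ on $I$, with boundary values $y_0,y_1$ and with rides of lengths in $[2^{-h}|I|,n^{-11}|I|]$, satisfies
\begin{equation}\label{eq:window}
r_I\Len\le\En(F)-\frac{(y_1-y_0)^2}{2|I|}+\gamma'b^{2/3}r_I^{5/3}H|I| .
\end{equation}
There are at most $CN^7$ choices of $(I,y_0,y_1)$. So w.h.p.\ \eqref{eq:window} holds for all of them. The rest of the argument is deterministic.

For $a\in\{0,\dots,h-1\}$, let $T_j=2^{-a-jh}N$ for those $j\ge0$ with $T_j\ge1$. Put $s_j=\log T_j/n$. For $j\ge1$, \emph{block $j$} consists of the rides with lengths in $[nT_j,n^{-11}T_{j-1}]$. All rides have lengths in $[8^h/2,8^{-h}N]$, so a given ride belongs to no block for at most $C\log n$ values of $a$. We may therefore fix $a$ so that the rides belonging to no block have total length at most $CN\log n/h=o(N)$.

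Let $f_j$ interpolate $f$ linearly at the multiples of $T_j$. The \emph{windows} of block $j$ are the dyadic intervals of length $T_{j-1}$. Within each ride of block $j$, keep only the dyadic intervals of length $T_j$ that are contained in the ride and do not touch an endpoint of a window. This loses at most $4T_j$, which is a proportion at most $4/n$ of the ride. What remains, in each window, is a set of rides for $f_j$ whose lengths are allowed in \eqref{eq:window}.

Call a window \emph{active} if it contains one of these rides. An active window is not contained in any original ride. On the other hand, the windows contained in a ride of length at least $nT_{j-1}$ cover a proportion at least $1-2/n$ of it. So the active windows of block $j$ have total length at most
\[
U_j=N\bigl(\xi[0,s_{j-1}+(\log n)/n]+o(1)\bigr),
\]
where the error term is uniform in $j$.

Apply \eqref{eq:window} to $f_j$ in each active window, after rounding its two boundary values to $N^{-2}\ZZ$. The rounding does not affect the rides, and it changes the energy terms by $O(N^{-2})$ because $|f'|\le1$. Without rounding, the energy terms in \eqref{eq:window} are nonnegative, and their sum over all windows of block $j$ is $\En(f_j)-\En(f_{j-1})$. These differences sum over $j$ to at most $\En(f)$. There are at most $2N$ windows in all. Writing $\Len_j$ for the total length of the rides of block $j$, we obtain
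\[
\Bigl(1-\frac4n\Bigr)n^{-3/2}\sum_j\varphi(s_{j-1})\Len_j\le\En(f)+o(1)+\gamma'b^{2/3}n^{-5/2}H\sum_j\varphi(s_{j-1})^{5/3}U_j .
\]
Multiply by $n^{3/2}/N$, and note that $H/n=s_{j-1}-s_j\to0$. The function $\varphi$ is uniformly continuous, and $s\mapsto\xi[0,s]$ is monotone and bounded by $1$. With \eqref{eq:route} we get, uniformly over efficient paths,
\[
\int\varphi\dd\xi\le\frac{n^{3/2}\Delta}N+\gamma'b^{2/3}\int_0^1\varphi(s)^{5/3}\,\xi[0,s]\dd s+o(1).
\]
Fubini's theorem gives \eqref{eq:var} when $\gamma'$ is close enough to $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:euc}]
For $\eps\in(0,1)$ let $\varphi_\eps(s)=(\eps+2As/3)^{-3/2}$. Since $\varphi_\eps'=-A\varphi_\eps^{5/3}$, the integrand in \eqref{eq:var} is the constant $\varphi_\eps(1)$. This tends to $\kappa/\lambda$ as $\eps\to0$. Hence, for every $\delta>0$, w.h.p.\ all $N$-paths have $n^{3/2}\Delta/N\ge\kappa/\lambda-\delta$.

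W.h.p., a shortest chain from $x^*$ to $y^*$, completed by the segments $[x,x^*]$ and $[y^*,y]$, is an $N$-path. The nonnegative variable
\[
\frac{n^{3/2}}{N}\bigl(\cT_\infty(x,y)+|x-x^*|+|y-y^*|-N\bigr)
\]
is therefore w.h.p.\ at least $\kappa/\lambda-\delta$. Its mean is at most $\kappa/\lambda+o(1)$ by Proposition~\ref{prop:upper}. So it converges to $\kappa/\lambda$ in probability, and \textbf{P2} gives the first assertion.

Now let $\xi$ be the measure associated with a shortest chain from $x$ to $y$, given $x\leftrightarrow y$. This chain is w.h.p.\ efficient, and $n^{3/2}\Delta/N\to\kappa/\lambda$. Let $\psi$ be continuous on $[0,1]$ and vanish near $0$. Apply Proposition~\ref{prop:var} to $\varphi=\varphi_\eps+\vartheta\psi$ with $|\vartheta|$ small. The functions $\varphi_\eps$ are bounded below uniformly in $\eps$, so
\[
\varphi^{5/3}=\varphi_\eps^{5/3}+\tfrac53\vartheta\varphi_\eps^{2/3}\psi+O(\vartheta^2)
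\]
uniformly in $\eps$. Also, $A\varphi_\eps(s)^{2/3}\to3/(2s)$ uniformly on the support of $\psi$ as $\eps\to0$. Taking $\eps$ and $\delta$ small in terms of $\vartheta$, we find that w.h.p.
\[
\vartheta\int\Psi\dd\xi\le C\vartheta^2,\qquad\text{where }\Psi(t)=\psi(t)-\int_t^1\frac{5\psi(s)}{2s}\dd s .
\]
Both signs of $\vartheta$ are allowed, so $\int\Psi\dd\xi\to0$ in probability.

Given $\chi\in C^1[0,1]$ that is constant near $0$, choose $\psi(t)=t^{-5/2}\int_0^ts^{5/2}\chi'(s)\dd s$. Then $\Psi'=\chi'$ and $\Psi(1)=\chi(1)-\int_0^1\chi\dd(s^{5/2})$. Hence $\int\chi\dd\xi\to\int_0^1\chi\dd(s^{5/2})$ in probability. These test functions are dense in $C[0,1]$, so $\xi[0,s]\to s^{5/2}$ in probability for every $s$. Each ride is within a factor $2$ of its chord in length, and the rides account for all but $o(N)$ of the length of the chain. This proves the second assertion.
\end{proof}

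\section{Bounding the chemical distance}\label{sec:chem}

We couple the model with a stick soup of intensity $\lambda$, so that the sticks with $R\ge R_0$ are the major axes of the ellipses with $R\ge R_0$. Dilation by $3$ about a fixed point preserves the law of the soup. It is mixing, because its high powers move any compact range of lengths off itself.

Let $q_\lambda(l)$ be the quantity in Lemma~\ref{lema:cross} for the sticks with $R\ge1$. By scaling, as $l\to\infty$ it decreases to the probability that no finite union of sticks crosses $[0,3]\times[0,1]$ lengthwise. For small $\lambda$ this limit is positive: by~\cite[Theorem~1.3]{TU17}, at $\alpha=2$ and small intensity, vacant crossings of rectangles of a fixed shape have probability bounded away from zero. For large $\lambda$ the sticks with $R\in[1,2]$ percolate, so the limit is zero by Lemma~\ref{lema:cross}. Thus $0<\bar\lambda<\infty$.

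By Lemma~\ref{lema:cross}(a), the limit vanishes if and only if $q_\lambda(l)<q_0$ for some $l$. Here $q_0$ can be taken uniform over bounded ranges of $\lambda$, so this is an open condition on $\lambda$. Hence the limit is positive at $\bar\lambda$. Lemma~\ref{lema:cross}(b) and scaling now give
\begin{equation}\label{eq:blocked}
\PP\bigl(\text{no finite union of sticks joins the two boundaries of }\An(1)\bigr)>0\qquad\text{for }\lambda\le\bar\lambda .
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{teo:chem}]
For $l\ge L_0$, let $\Phi(l)=\sup_{|x-y|\le l}\EE D_l(x^*,y^*)$, which is finite by \textbf{P1}. Suppose $9l<|x-y|\le10l$. With probability at least some $p>0$ that does not depend on $l$, there is a major axis with one endpoint within $l$ of $x$ and the other within $l$ of $y$. Such an axis has $R\in(l,10l]$, so it is independent of the ellipses with $R\le l$. Use it when it exists, and otherwise cut $[x,y]$ into ten pieces. When $|x-y|\le9l$, cut $[x,y]$ into nine pieces. By \textbf{P1},
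\[
\Phi(10l)\le\max\{9,10-8p\}\,\Phi(l)+C .
\]
So $\Phi(l)\le Cl^{1-2a}$ for some $a>0$. Markov's inequality and \textbf{P2} give the upper bound in (i).

Now let $\lambda>\bar\lambda$. Let $j_k$ be the least $j\ge0$ such that the sticks with $R\ge3^{k-j}$ realize $G(x,3^k)$. By scaling, $\PP(j_k>j)\le11q_\lambda(3^j)$. This decays doubly exponentially in $j$ by Lemma~\ref{lema:cross}(a). Let $Y_k(x)$ be the number of sticks with $R\ge3^{k-j_k}$ that meet $x+\Lambda(9\cdot3^k)$. For fixed $j$, the number of sticks with $R\ge3^{k-j}$ that meet this square is Poisson with mean at most $C9^j$. The Cauchy--Schwarz inequality then gives $\EE Y_k(x)<\infty$. The sequence $(Y_k(x))_k$ is stationary and ergodic, so almost surely $\sum_{0\le i\le k}Y_i(x)\le Ck$ for large $k$.

By the Borel--Cantelli lemma there is a finite $k_0(x)\ge0$ such that $3^{k-j_k}\ge R_0$ for all $k\ge k_0(x)$. The sticks used at these scales are axes of ellipses. Let $k_1$ be the least integer with $3^{k_1}\ge4N$. W.h.p., the crossings around $x$ at the scales $k_0(x)\le k\le k_1$ form a connected set that meets the circuit in $y+\An(3^{k_1})$. Together with the corresponding crossings around $y$, they connect the innermost circuit around $x$ to the one around $y$ using at most $Ck_1$ ellipses. If $x\leftrightarrow y$, then w.h.p.\ $x$ is joined to its innermost circuit by ellipses that meet $x+\Lambda(3^{k_0(x)+1})$. The number of these is tight, and the same holds at $y$. This proves the upper bound in (iii).
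\end{proof}

\subsection{Lower bounds for the chemical distance}

\begin{proof}[Proof of (ii) and of the lower bound in (iii)]
Fix $k\ge1$. Let $p_k$ be the probability that no union of at most $k$ sticks joins the two boundaries of $\An(1)$. Consider families of $k$ sets, each of which is a stick of the soup or an arbitrary point. Let $F_j(\eps)$ be the event that, for no such family, the union of the closed $\eps3^j$-neighborhoods joins the two boundaries of $\An(3^j)$.

We claim that $\PP(F_0(\eps))\to p_k$ as $\eps\to0$. Suppose that $F_0(\eps)$ fails for all $\eps$. Only finitely many sticks longer than a given length meet a bounded set. So along a subsequence, each of the $k$ sets is a fixed stick or shrinks to a point. A Hausdorff limit of the crossings is a connected crossing contained in at most $k$ sticks and finitely many points. It has no isolated points, so it lies in the sticks. The converse is clear, and the claim follows.

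For large $j$, every ellipse lies in the $\eps3^j$-neighborhood of a stick or of its own center. Suppose that $F_j(\eps)$ holds and that $\An(3^j)$ separates $o$ from $y$. Then a chain from $o$ to $y$ needs at least $k+1$ chords to cross $\An(3^j)$, so it has at least $k$ vertices in the interior of this annulus. These interiors are disjoint for different $j$. By the ergodic theorem, for every $\delta>0$,
\[
D(o,y)\ge(kp_k-\delta)\log_3N\qquad\text{w.h.p.}
\]
For every $\lambda$ we have $p_1>0$, because the mean number of sticks that cross $\An(1)$ is finite. This gives the lower bound in (iii). For $\lambda=\bar\lambda$, \eqref{eq:blocked} gives $\inf_kp_k>0$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of the lower bound in (i)]
Add to the soup an independent soup of intensity $\bar\lambda-\lambda$, whose sticks we call \emph{new}. Fix a point $z$. Consider the event that each of the four rectangles of $z+\An(3^j)$ is crossed lengthwise by a single new stick with $R\in[3^j,3^{j+1})$. These events are independent for different $j$, and they have the same positive probability. So there is $a>0$ such that, with probability at least $1-N^{-2a}$, one of them occurs with $10R_0\le3^j\le\sqrt N$. In that case there is a closed Jordan domain $Q(z)$ that contains the disc of radius $2R_0$ around $z$, has diameter at most $C\sqrt N$, and has its boundary in four new sticks.

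On the event $D(o,y)\le N^a$, choose a chain from $o$ to $y$ with at most $N^a$ chords, using only the ellipses. By a union bound, the conditional probability that some vertex $z$ of the chain has no domain $Q(z)$ is at most $2N^{-a}$.

Suppose that all vertices have domains. A chord in an ellipse with $R<R_0$ lies in the domain of each of its endpoints. For any other chord, the major axis of its ellipse meets the domains of both endpoints. So these domains and axes have a connected union. Remove, one at a time, every domain or axis that is contained in another of the domains. This does not change the union. Two remaining domains that meet have intersecting boundaries, and a remaining axis that meets a domain meets its boundary. Hence the remaining axes and boundaries form a connected set. It comes within $C\sqrt N$ of both $o$ and $y$.

We have found a finite union of sticks, in a soup of intensity $\bar\lambda$, that joins $\Lambda(C\sqrt N)$ to $\partial\Lambda(N/2)$. By \eqref{eq:blocked}, scaling and the ergodic theorem, the probability of this event tends to $0$. Therefore $\PP(D(o,y)\le N^a)\to0$. Since $\PP(o\leftrightarrow y)$ is bounded below by \textbf{P2}, the proof is complete.
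\end{proof}

\end{document}
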